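# Static price and assortment calendars under stock-out substitution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma, Simchi-Levi and Zhao showed that, under stationary demand, a price and assortment calendar fixed in advance earns at least $1-1/e$ of the linear programming bound. The fraction is $1-O(1/\sqrt b)$ when every item has at least $b$ units. Their theorem assumes that customers do not substitute after a stock-out, and they show that their calendar fails otherwise. We construct a calendar that attains both guarantees when customers do substitute, for any number of items and prices. The constant $1-1/e$ and the rate are optimal. For non-stationary demand we improve their guarantee of $1/2$ for every $b\ge2$, and without substitution we determine the exact ratio. With substitution, we prove that no guarantee depending only on $b$ tends to 1, which corrects their Theorem 3.

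## 1. Model and results

### Model

We use the base model of [1]. There are $n$ items and $T$ periods. Item $i$ has an integer stock $b_i\ge1$, and $b=\min_i b_i$. A *product* $a$ is an item $i(a)$ together with a price $p_a>0$. We write $a\in i$ if $i(a)=i$. The feasible assortments form a downward-closed family $\mathcal S$ of sets of products.

If customer $t$ sees $S$, she chooses at most one product, independently of the past. She chooses $a$ with probability $q_t(a,S)$, which is zero for $a\notin S$. Demand is *stationary* if $q_t$ does not depend on $t$. Throughout we assume *substitutability* ([1, Assumption 1]):
$$q_t(a,S')\ge q_t(a,S)\qquad\text{for }a\in S'\subseteq S.$$

A *calendar* is a sequence $S_1,\dots,S_T\in\mathcal S$ fixed in advance. Stock-outs are handled in one of two ways.

- **Static substitution.** Customer $t$ sees all of $S_t$. The sale is lost if her choice is out of stock.
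- **Dynamic substitution.** She sees only the products of $S_t$ that are in stock.

The *marginals* of a distribution $x_t$ on $\mathcal S$ are $y_{ta}=\mathbb E_{S\sim x_t}q_t(a,S)$. The benchmark is
$$\mathrm{LP}=\max_{x_1,\dots,x_T}\Big\{\sum_{t,a}p_ay_{ta}\ :\ \sum_t\sum_{a\in i}y_{ta}\le b_i\ \text{ for all } i\Big\}.$$
It bounds the expected revenue of every policy, including adaptive ones. All guarantees below are for expected revenue as a fraction of LP.

### Previous results

For stationary demand and static substitution, Theorem 1 of [1] gives the guarantee
$$\Delta(b,T)=\frac{\mathbb E\min\{\mathrm{Bin}(T,b/T),b\}}{b}\ \ge\ 1-\frac{b^be^{-b}}{b!}.$$
No policy has a better guarantee, even with one item [1, Proposition 3]. Under dynamic substitution the same calendar can fall below $1-1/e$ [1, Proposition 1].

Theorem 2 of [1] gives $1/2$ in all settings. Theorem 3 of [1] states $1-\sqrt{3\log b/b}$ for both substitution models. Its proof bounds an item's stock-out probability using only the planned demand, and so overlooks demand diverted by other stock-outs. We show below that the statement is false under dynamic substitution.

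The later results that I know of address different settings.

- If every item has a *single price*, dynamic substitution cannot reduce revenue. Bai et al. [2] and Fadin and Topaloglu [3] treat this case, where calendars achieve $1-O(1/\sqrt b)$.
- With several prices, policies that *observe inventory* achieve $1-O(1/\sqrt b)$; see Feng, Niazadeh and Saberi [4].
- For the $k$-unit prophet inequality, Chawla, Devanur and Lykouris [5] showed that one fixed threshold achieves the ratio
$$\phi_k=\Pr[\mathrm{Poi}(\lambda_k)<k]=\tfrac1k\,\mathbb E\min\{\mathrm{Poi}(\lambda_k),k\},$$
where $\lambda_k$ makes the two expressions equal. Jiang, Ma and Zhang [6] proved this tight for fixed thresholds. Here $\phi_1=1/2$, $\phi_2\approx0.586$, $\phi_3\approx0.631$, and $1-\phi_k=\Theta(\sqrt{\log k/k})$.

For joint pricing and assortment under dynamic substitution, the best valid calendar guarantee independent of $n$ was therefore, to my knowledge, $1/2$. This was so even for stationary demand and large $b$.

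### New results

**Theorem A (main result).** Under stationary demand and dynamic substitution, some calendar earns at least
$$\max\Big\{1-\Big(1-\frac1T\Big)^T,\ \ 1-\frac5{\sqrt b}\Big\}\cdot\mathrm{LP}.$$

The first bound exceeds $1-1/e$. It equals $\Delta(1,T)$, so it is optimal for $b=1$ and every $T$. The rate in the second bound is optimal even for adaptive policies, because $b^be^{-b}/b!\sim1/\sqrt{2\pi b}$.

**Theorem B.** Consider non-stationary demand and dynamic substitution.

(a) If $b\ge2$, some calendar earns at least $(\frac12+4\cdot10^{-6})\,\mathrm{LP}$.

(b) There is an absolute constant $c_0>0$ with the following property. For every $b$, there is an instance with all stocks equal to $b$ on which every calendar earns at most $(1-c_0)\,\mathrm{LP}$.

**Theorem C.** Under non-stationary demand and static substitution, some calendar earns at least $\phi_b\,\mathrm{LP}$. For every $b$, no larger constant is possible.

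| Demand | Substitution | Previous guarantee | This paper |
|---|---|---|---|
| stationary | dynamic | $1/2$ | $\max\{1-1/e,\ 1-5/\sqrt b\}$ |
| non-stationary | dynamic | $1/2$ | above $1/2$ for $b\ge2$, but bounded away from 1 |
| non-stationary | static | $\max\{1/2,\ 1-O(\sqrt{\log b/b})\}$ | exactly $\phi_b$ |

The main new tool is Lemma 2. It gives up a little planned revenue in exchange for a bound on the demand that stock-outs can divert. Theorem C is mostly a transfer of the ideas of [4, 5, 6] to calendars.

### Why following the LP fails

Fix $b\ge6$. Take items $0,\dots,n$ with stock $b$ each, let $T=2(n+2)b$, and allow all assortments.

- Each of items $1,\dots,n$ sells at price $n^{-2}$ with probability $b/T$.
- Item 0 sells at price 1 with probability $b/(2T)$.
- Item 0 also sells at price $n^{-2}$. This has probability $b/(2T)$ if items $1,\dots,n$ are all seen, and $1/2$ otherwise.

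Demand is stationary, and the LP offers all these products in every period. Suppose a calendar does so with any fixed positive probability and otherwise offers nothing, as Algorithms 1 and 3 of [1] do.

Fix $\varepsilon>0$ and let $n\to\infty$. With probability tending to 1, one of items $1,\dots,n$ runs out by period $\varepsilon T$, since the maximum load of $\Theta(n)$ balls in $n$ bins diverges. Item 0 then sells out at the low price within $o(T)$ periods. The revenue is therefore $o(1)\cdot\mathrm{LP}$.

## 2. Two lemmas

When proving a guarantee, we scale prices so that $\mathrm{LP}=1$. We fix an optimal solution $(x_t)$ with marginals $y_{ta}$, and put
$$r_i=\sum_t\sum_{a\in i}p_ay_{ta},\qquad v_i=r_i/b_i,\qquad\text{so that }\sum_ir_i=1.$$

Our calendars draw $S_1,\dots,S_T$ independently at random. Some realization does at least as well as the average, so every guarantee is attained by a deterministic calendar.

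Sections 2–5 concern dynamic substitution. We use the following notation.

- $B_{it}$ is the stock of item $i$ at the start of period $t$.
- $Z_t$ is the set of products that are out of stock at that time.
- $s_{ta}$ is the probability of selling $a$ in period $t$, conditional on all earlier draws and purchases.

The first lemma adapts the linear value functions of [7] and the decreasing thresholds of [8].

**Lemma 1 (thresholds).** Fix $t_0$ and numbers $k_i>0$. Suppose that $\tau_{i,T+1}=0$ and, for $t_0\le t\le T$,
$$0\le k_i(\tau_{it}-\tau_{i,t+1})\le\sum_{a\in i}y_{ta}(p_a-\tau_{i,t+1})^+ .$$
In each period $t\ge t_0$, draw $S\sim x_t$ and delete the products with $p_a<\tau_{i(a),t+1}$. Then item $i$ earns at least $\tau_{it_0}\,\mathbb E\min\{B_{it_0},k_i\}$ in these periods.

*Proof.* Let $C_t=\min\{B_{it},k_i\}$, and let $R_t$ be the revenue of item $i$ in period $t$. A sale lowers $C_t$ by at most 1. If $B_{it}>0$, substitutability gives $s_{ta}\ge y_{ta}$ for each $a\in i$ with $p_a\ge\tau_{i,t+1}$. Hence
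$$
\begin{aligned}
\mathbb E[R_t+\tau_{i,t+1}C_{t+1}\mid\text{past}]
&\ge\tau_{i,t+1}C_t+\sum_{a\in i}s_{ta}(p_a-\tau_{i,t+1})\\
&\ge\tau_{i,t+1}C_t+\mathbf 1\{B_{it}>0\}\,k_i(\tau_{it}-\tau_{i,t+1})\ \ge\ \tau_{it}C_t.
\end{aligned}
$$
Take expectations and sum over $t$. ∎

**Lemma 2 (stability).** Fix a period, with choice probabilities $q$. Let $y$ be the marginals of a distribution $x$ on $\mathcal S$, and let $m_a\ge0$ be arbitrary. There is a distribution $x'$ on $\mathcal S$, with marginals $y'\le y$, such that
$$\sum_ap_a(y_a-y'_a)\le\sum_am_ay_a \tag{1}$$
and, simultaneously for every set $Z$ of products,
$$\sum_{a\notin Z}m_a\big(\mathbb E_{S\sim x'}\,q(a,S\setminus Z)-y'_a\big)\le\sum_{a\in Z}p_ay_a. \tag{2}$$

*Proof.* Call $S\in\mathcal S$ *stable* if, for all $Z$,
$$\sum_{a\notin Z}m_a\big(q(a,S\setminus Z)-q(a,S)\big)\le\sum_{a\in Z}p_aq(a,S).$$
The empty set is stable. Among distributions on stable assortments whose marginals satisfy $y'\le y$, choose $x'$ to maximize $\sum_ap_ay'_a$. Averaging the definition of stability gives (2).

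By linear programming duality, the maximum equals
$$\min_{\lambda\ge0}\Big[\sum_a\lambda_ay_a+\max_{S\text{ stable}}\sum_a(p_a-\lambda_a)q(a,S)\Big]. \tag{3}$$
Fix $\lambda\ge0$. Put $w_a=p_a-\lambda_a$ and $W=\{a:w_a\ge m_a\}$. Let $S^*$ maximize $\sum_aw_aq(a,S)$ over all feasible $S\subseteq W$.

Comparing $S^*$ with $S^*\setminus Z$ gives
$$\sum_{a\in S^*\setminus Z}w_a\big(q(a,S^*\setminus Z)-q(a,S^*)\big)\le\sum_{a\in S^*\cap Z}w_aq(a,S^*).$$
The differences on the left are nonnegative, and $m_a\le w_a\le p_a$ on $S^*$. So $S^*$ is stable.

Comparing $S^*$ with $S\cap W$ for $S\sim x$, and using substitutability, gives
$$\sum_aw_aq(a,S^*)\ge\sum_{a\in W}w_ay_a\ge\sum_a(w_a-m_a)y_a.$$
Thus (3) is at least $\sum_a(p_a-m_a)y_a$, which proves (1). ∎

## 3. Proof of Theorem A

By averaging over periods, we may take $x_t=x$ and $y_{ta}=y_a$. Then
$$\sum_{a\in i}y_a\le b_i/T,\qquad\sum_{a\in i}p_ay_a=r_i/T.$$

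The calendar has two stages. The first uses Lemma 2, and demands more stability as the remaining stock shrinks. The second is a markdown based on Lemma 1.

### The markdown stage

Let $1\le\ell\le T$ be an integer, and put $t_0=T-\ell+1$ and $\eta=\ell/T$. Set $k_i=\eta b_i$ and $\tau_{i,T+1}=0$. For $t_0\le t\le T$, set
$$\tau_{it}=v_i\big(1-(1-1/\ell)^{T+1-t}\big).$$
Then
$$0\le k_i(\tau_{it}-\tau_{i,t+1})=\frac{b_i}{T}(v_i-\tau_{i,t+1})\le\sum_{a\in i}y_a(p_a-\tau_{i,t+1}).$$
By Lemma 1, the last $\ell$ periods earn at least
$$\big(1-(1-1/\ell)^\ell\big)\sum_iv_i\,\mathbb E\min\{B_{it_0},\eta b_i\}. \tag{4}$$

Taking $\ell=T$ proves the first bound of the theorem. This also implies the second bound when $b<100$. If $b>T$, nothing runs out and drawing from $x$ earns LP.

So assume $100\le b\le T$, and take $\ell=\lceil6T/\sqrt b\rceil$. Then
$$6/\sqrt b\le\eta\le6.1/\sqrt b.$$

### The stable stage

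Let $u_t=(T-t+1)/T$ be the fraction of the horizon remaining, so that $u_{t_0}=\eta$. For each $t<t_0$, apply Lemma 2 with
$$m_a=v_{i(a)}/K_t,\qquad K_t=bu_t^2/12.$$
Draw $S_t$ from the resulting distribution, and call its marginals $y'_{ta}$.

Define the *diverted demand* $o_{ta}=s_{ta}-y'_{ta}\ge0$ for $a\notin Z_t$, and $o_{ta}=0$ for $a\in Z_t$. For $t\le t_0$, put
$$O_{it}=\sum_{j<t}\sum_{a\in i}o_{ja},\qquad I_t=\sum_iv_i\,\mathbb E O_{it},\qquad z_t=\sum_ir_i\Pr[B_{it}=0].$$
Applying (2) with $Z=Z_j$ in each period $j<t$ gives
$$I_t\le\frac1T\sum_{j<t}K_jz_j. \tag{5}$$

This bounds diverted demand in terms of stock-outs. We next bound stock-outs in terms of diverted demand.

### Stock-outs do not cascade

Let $X_{it}=b_i-B_{it}$ be the cumulative sales of item $i$, and let $A_{it}=\sum_{j<t}\sum_{a\in i}s_{ja}$. Since $y'_{ja}\le y_a$,
$$A_{it}\le(1-u_t)b_i+O_{it}. \tag{6}$$
The increments of $X_{it}$ lie in $\{0,1\}$, and their conditional means are the increments of $A_{it}$. Hence, for any fixed $\lambda$, the process $\exp(\lambda X_{it}-(e^\lambda-1)A_{it})$ is a supermartingale starting at 1.

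Take $e^\lambda=1/(1-\delta)$ with $0<\delta<1$. Markov's inequality gives
$$\Pr[X_{it}=b_i,\ A_{it}\le(1-\delta)b_i]\le e^{b_i(\ln(1-\delta)+\delta)}\le e^{-b\delta^2/2}.$$
Set $\delta=u_t/2$. By (6), the event $A_{it}>(1-\delta)b_i$ forces $O_{it}>u_tb_i/2$. That has probability at most $2\,\mathbb EO_{it}/(u_tb_i)$.

Write $\psi(u)=e^{-bu^2/8}$. Weighting the two probabilities by $r_i$ and summing, we obtain
$$z_t\le\psi(u_t)+2I_t/u_t. \tag{7}$$

**Claim.** For all $t\le t_0$,
$$I_t\le\tfrac32u_t\psi(u_t)\qquad\text{and}\qquad z_t\le4\psi(u_t). \tag{8}$$

For $u\ge\eta$ we have $bu^2\ge36$. On this range $u^2\psi(u)$ is decreasing, and
$$-(u\psi(u))'=(bu^2/4-1)\psi(u)\ge\tfrac29bu^2\psi(u).$$
Suppose that (8) holds for all $j<t$. The points $u_j$ with $j<t$ are $u_t+1/T,\ u_t+2/T,\dots$. So (5) gives
$$I_t\le\frac1{3T}\sum_{j<t}bu_j^2\psi(u_j)\le\frac13\int_{u_t}^\infty bu^2\psi(u)\,du\le\frac32u_t\psi(u_t).$$
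Now (7) gives $z_t\le4\psi(u_t)$. The claim follows by induction.

### Revenue

By (1), a period $t<t_0$ earns at least
$$\mathbb E\sum_{a\notin Z_t}p_ay'_{ta}\ge\frac1T\Big(1-\frac1{K_t}-z_t\Big).$$
By (8) and the tail bound $\int_\eta^\infty\psi\le4\psi(\eta)/(b\eta)$,
$$\frac1T\sum_{t<t_0}\Big(\frac1{K_t}+z_t\Big)\le\int_\eta^\infty\Big(\frac{12}{bu^2}+4\psi(u)\Big)du\le\frac{12+16e^{-4.5}}{b\eta}\le\frac{2.03}{\sqrt b}.$$
So the stable stage earns at least $1-\eta-2.03/\sqrt b$.

It remains to bound the stock left for the markdown. Let $M_i=X_{it_0}-A_{it_0}$. This is a sum of martingale differences, so
$$\mathbb EM_i=0,\qquad \mathbb EM_i^2\le\mathbb EA_{it_0}=\mathbb EX_{it_0}\le b_i.$$
Thus $\mathbb EM_i^+=\frac12\mathbb E|M_i|\le\frac12\sqrt{b_i}$. By (6),
$$\min\{B_{it_0},\eta b_i\}\ge\eta b_i-O_{it_0}-M_i^+.$$
Since $u\psi(u)$ decreases for $u\ge6/\sqrt b$, (8) gives $I_{t_0}\le9e^{-4.5}/\sqrt b\le0.1/\sqrt b$. Also $\sum_iv_i\sqrt{b_i}\le1/\sqrt b$. Therefore (4) is at least
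$$(1-1/e)\big(\eta-0.6/\sqrt b\big).$$

Together the two stages earn at least
$$1-\frac\eta e-\frac{2.03+0.38}{\sqrt b}\ \ge\ 1-\frac{4.66}{\sqrt b}.\qquad∎$$

**Remark.** The first bound also holds in the fractional-demand model of [1], with substitutability in place of their Assumption 2. Take $k_i=b_i$ in Lemma 1 and use $\min\{Q,B\}\ge QB/b_i$, which is valid for $0\le Q\le1\le b_i$ and $0\le B\le b_i$.

## 4. Proof of Theorem B(a)

We construct two calendars and show that one of them beats $1/2$. Items with $r_i=0$ contribute zero to all the bounds below.

### The first calendar

Apply Lemma 1 with $t_0=1$ and $k_i=b_i$, defining the thresholds by equality in the upper bound of its hypothesis. Item $i$ earns at least $b_i\tau_{i1}$. Write this as $(\frac12+c_i)r_i$, and define
$$U_i=\frac1{r_i}\sum_t\sum_{a\in i}y_{ta}(p_a-4v_i)^+ .$$
We claim that
$$c_i\ge0\qquad\text{and}\qquad U_i\ge\tfrac12-c_i-\sqrt{14c_i}. \tag{9}$$
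In words, if this calendar earns little more than $1/2$, then very high prices account for nearly half of LP or more.

To prove (9), fix $i$, drop its subscript, and measure prices in units of $v_i$. Put
$$\mu_t(\theta)=\frac1{b_i}\sum_{a\in i:\,p_a\ge\theta}y_{ta},\qquad\mu=\sum_t\mu_t.$$
Then $\mu\le1$ and $\int_0^\infty\mu=1$. Let
$$d_t=\tau_t-\tau_{t+1}=\int_{\tau_{t+1}}^\infty\mu_t,\qquad g=\tau_1=\sum_td_t=\tfrac12+c\le1.$$
Since $\tau_{t+1}=g-\sum_{j\le t}d_j$, we have
$$g\ge1-\sum_t\mu_t(0)\tau_{t+1}\ge1-g+\sum_t\sum_{j\le t}\mu_t(0)d_j\ge1-g+\frac12\int_g^\infty\mu^2.$$
The last step uses $d_j\ge\int_g^\infty\mu_j$, $\mu_t(0)\ge\mu_t(\theta)$, and $\sum_t\sum_{j\le t}\mu_t\mu_j\ge\mu^2/2$.

Hence $c\ge0$ and $\int_g^\infty\mu^2\le4c$. By Cauchy–Schwarz,
$$U=\int_4^\infty\mu\ge1-g-\sqrt{(4-g)\cdot4c}\ge\tfrac12-c-\sqrt{14c}.$$
This proves (9).

### The second calendar

Let $\sigma=1/32$ and $\theta_i=4v_i$. Call $a$ *cheap* if $p_a<\theta_{i(a)}$. In period $t$:

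- With probability $1-\sigma$, draw from $x_t$ and delete the cheap products.
- With probability $\sigma$, draw from the distribution given by Lemma 2 for $x_t$ and $m_a=\sigma\theta_{i(a)}$. Call its marginals $y'_{ta}$.

Put
$$\bar y_{ta}=(1-\sigma)y_{ta}\mathbf 1\{a\text{ is not cheap}\}+\sigma y'_{ta}\ \le\ y_{ta}.$$
While $a$ is in stock, $s_{ta}\ge\bar y_{ta}$. Let $X_i$ be the total sales of item $i$, and let $Y_i=\sum_t\sum_{a\in i}\bar y_{ta}$.

For cheap $a\notin Z_t$, put $o_{ta}=s_{ta}-\bar y_{ta}$. Otherwise put $o_{ta}=0$. Cheap products are offered only in the second branch. So (2), summed over $t$, gives
$$\sum_{t,a}\theta_{i(a)}o_{ta}\le\sum_ir_i\mathbf 1\{X_i=b_i\}. \tag{10}$$

The expected revenue is
$$R=\sum_i\theta_i\mathbb EX_i+\mathbb E\sum_{t,a}(p_a-\theta_{i(a)})s_{ta}.$$
For cheap products, use $s_{ta}\le\bar y_{ta}+o_{ta}$ and (10). For the other products of item $i$, use
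$$s_{ta}\ge\bar y_{ta}\mathbf 1\{X_i<b_i\}\qquad\text{and}\qquad\sum_t\sum_{a\in i}(p_a-\theta_i)^+\bar y_{ta}\le r_i.$$
This yields
$$R\ge\sum_{t,a}p_a\bar y_{ta}+\sum_i\big(\theta_i\mathbb EX_i-\theta_iY_i-2r_i\Pr[X_i=b_i]\big).$$
Since $2r_i=\theta_ib_i/2$, the $i$-th term of the last sum is at least $\theta_i(\mathbb E\min\{X_i,b_i/2\}-Y_i)$.

Let $k=b_i/2$. Here we use $b\ge2$, which gives $k\ge1$. Consider the gap $(k-\text{sales of } i\text{ so far})^+$. While it is positive, the item is in stock, and each sale removes at least a $1/k$ fraction of it. Its final expectation is thus at most $ke^{-Y_i/k}$. Consequently
$$\mathbb E\min\{X_i,k\}\ge k(1-e^{-Y_i/k})\ge Y_i-Y_i^2/b_i,$$
and so
$$R\ge\sum_{t,a}p_a\bar y_{ta}-\sum_i4r_i(Y_i/b_i)^2.$$

Let $h_ib_i$ be the LP sales of the non-cheap products of item $i$. Then $h_i\le1/4$ and $Y_i/b_i\le h_i+\sigma$. The LP revenue of those products is $r_i(U_i+4h_i)$. By (1), $\sum_{t,a}p_ay'_{ta}\ge1-4\sigma$. Therefore
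$$
\begin{aligned}
R&\ge\sigma-4\sigma^2+\sum_ir_i\big[(1-\sigma)(U_i+4h_i)-4(h_i+\sigma)^2\big]\\
&\ge\sigma-8\sigma^2+(1-\sigma)\sum_ir_iU_i,
\end{aligned}
$$
where we dropped the nonnegative terms $4h_i(1-3\sigma-h_i)$.

### Conclusion

Let $\bar c=\sum_ir_ic_i$. The first calendar earns at least $\frac12+\bar c$. By (9) and Jensen's inequality, the second earns at least
$$\tfrac12+\tfrac1{128}-\bar c-\sqrt{14\bar c}.$$
If $\bar c<4\cdot10^{-6}$, this exceeds $\frac12+3\cdot10^{-4}$. ∎

## 5. Proof of Theorem B(b)

We use Schnitger's depth-robust graphs [9]; see [10, §1] for the vertex form stated here.

> There are constants $d$ and $\gamma>0$, and directed acyclic graphs with arbitrarily many vertices $N$ and in-degree at most $d$, in which deleting any set of at most $\gamma N$ vertices leaves a directed path with $\Omega(\sqrt N)$ vertices.

Fix $b$ and let $M=2^{b+1}+1$. Take such a graph, large enough that the surviving path has at least $M$ vertices. Number its vertices $1,\dots,N$ in topological order, and let $P(i)$ be the set of parents of $i$. Let $0<\xi\le1/(4Mbd)$.

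### The instance

Each vertex $i$ is an item with $b$ units. It has a product $L_i$ at price 1 and a product $H_i$ at price $1/\xi$. An assortment may contain at most one product of each item.

There are $N$ phases of $2b$ periods each. In phase $i$, only the following products have demand when seen.

- For $j\in P(i)$, product $H_j$ is chosen with probability $\xi$.
- Product $L_i$ is chosen with probability $1/2$ if all $H_j$ with $j\in P(i)$ are seen. Otherwise it is chosen with probability $1-d\xi$.

These probabilities sum to at most 1 and satisfy substitutability. Put
$$Q=\sum_i\big(b+2b|P(i)|\big)\le(1+2d)bN.$$
Offering $L_i$ and all the parents' $H_j$ throughout each phase $i$ has LP revenue $Q$. It uses at most $b(1+2N\xi)$ units of each item. Mixing with the empty assortment gives $\mathrm{LP}\ge Q/(1+2N\xi)$.

### Deficits

Fix any calendar. Define the *deficit* $D_i$ as $b+2b|P(i)|$ minus the expected revenue in phase $i$. It is the sum of two nonnegative terms:

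1. $b$ minus the expected sales of $L_i$;
2. the expected number of pairs $(t,j)$, with $t$ in phase $i$ and $j\in P(i)$, for which $H_j$ is not seen in period $t$.

Call $i$ *active* if the calendar schedules $L_i$ in at least $b$ periods of phase $i$.

**An inactive vertex has $D_i\ge b/2$.** Let $\beta$ be the expected number of periods of phase $i$ in which some parent's $H_j$ is not seen. The expected sales of $L_i$ are at most $b/2+\beta/2$. The second term of $D_i$ is at least $\beta$. So $D_i\ge b/2$.

**The last vertex of an active path $i_1\to\dots\to i_M$ has $D_{i_M}\ge b$.** An item has no demand before its own phase. Conditional on any history, an active item sells out in its own phase with probability at least $2^{-b}$. If one of its parents is already out of stock, this probability is at least $1-bd\xi$.

Suppose that $i_{M-1}$ does not sell out in its phase. Then either none of $i_1,\dots,i_{M-1}$ sells out in its own phase, or one of them does and its successor does not. The total probability of these events is at most
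$$(1-2^{-b})^{M-1}+Mbd\xi\le e^{-2}+\tfrac14<\tfrac12.$$
So with probability at least $1/2$, product $H_{i_{M-1}}$ is unseen in all $2b$ periods of phase $i_M$. Hence $D_{i_M}\ge b$.

### Counting

Delete the inactive vertices and the last vertices of all active $M$-vertex paths. No $M$-vertex path survives, so more than $\gamma N$ vertices were deleted. Each has deficit at least $b/2$. The calendar therefore earns at most
$$Q-\frac{\gamma Nb}2\le\Big(1-\frac\gamma{2+4d}\Big)(1+2N\xi)\,\mathrm{LP}.$$
For small enough $\xi$, this is at most $(1-c_0)\mathrm{LP}$ with $c_0=\gamma/(4+8d)$. The bound extends to randomized calendars by averaging. ∎

## 6. Proof of Theorem C

### A crossing lemma

**Lemma 3.** Let $X$ and $Y$ have densities $f$ and $g$ on $(0,\infty)$, or mass functions $f$ and $g$ on $\{0,1,\dots\}$. Suppose that $\{f\ge g\}$ is an interval, and that $\Pr[X\le x]=\Pr[Y\le x]\in(0,1)$. Then $\Pr[X\le s]\le\Pr[Y\le s]$ for $s\le x$, and the reverse inequality holds for $s\ge x$.

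*Proof.* Suppose that the first inequality fails at some $s<x$. Then $f>g$ at some point at most $s$, and $f<g$ at some point of $(s,x]$. So $f<g$ everywhere beyond $x$. This contradicts $\Pr[X>x]=\Pr[Y>x]>0$. The other case is symmetric. ∎

The lemma applies whenever $f/g$ is log-concave. We need two consequences. The first is a form of the extremal property of the Poisson law found in [5].

**(i)** *If $X$ is a sum of independent Bernoulli variables and $\Pr[X<k]=\phi_k$, then $\mathbb E\min\{X,k\}\ge k\phi_k$.*

The generating polynomial of $X$ has only real roots. By Newton's inequalities, the sequence $j!\Pr[X=j]$ is log-concave, and its support is an interval. Apply Lemma 3 with $Y=\mathrm{Poi}(\lambda_k)$ and $x=k-1$. Then use $\mathbb E\min\{X,k\}=\sum_{j=0}^{k-1}\Pr[X>j]$.

**(ii)** *The sequence $\phi_k$ is nondecreasing.*

Let $G_k$ be the time of the $k$-th arrival of a unit-rate Poisson process. Then $\mathbb EG_k=k$, and
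$$\Pr[\mathrm{Poi}(\lambda)<k]=\Pr[G_k>\lambda],\qquad\mathbb E\min\{\mathrm{Poi}(\lambda),k\}=\mathbb E\min\{G_k,\lambda\}. \tag{11}$$
Choose $\lambda'$ with $\Pr[G_{k+1}>\lambda']=\phi_k$, and put $W=(\lambda_k/\lambda')G_{k+1}$. The ratio of the densities of $W$ and $G_k$ has the log-concave form $Cse^{\alpha s}$. Lemma 3 at $x=\lambda_k$ gives
$$\mathbb E\min\{W,\lambda_k\}\ge\mathbb E\min\{G_k,\lambda_k\},\qquad\mathbb E(W-\lambda_k)^+\le\mathbb E(G_k-\lambda_k)^+.$$
It follows that
$$\frac{\mathbb E\min\{G_{k+1},\lambda'\}}{k+1}=\frac{\mathbb E\min\{W,\lambda_k\}}{\mathbb EW}\ge\frac{\mathbb E\min\{G_k,\lambda_k\}}{\mathbb EG_k}=\phi_k.$$
So both expressions defining $\phi_{k+1}$ are at least $\phi_k$ at $\lambda'$. One increases in $\lambda$ and the other decreases, so $\phi_{k+1}\ge\phi_k$.

### The guarantee

Every vector $\tilde y_t$ with $0\le\tilde y_t\le y_t$ is the marginal vector of some distribution on $\mathcal S$. This is the sub-assortment sampling fact of [4], and it has a short proof. Given any weights $w$, draw from $x_t$ and delete the products with $w_a\le0$. The resulting marginals have inner product at least $\sum_aw_a^+y_{ta}\ge w\cdot\tilde y_t$ with $w$. So no hyperplane separates $\tilde y_t$ from the polytope of marginal vectors.

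We may thus choose $\tilde y\le y$ separately for each item. Fix item $i$ and put $k=b_i$. Under static substitution its total demand $X$ is a sum of independent Bernoulli variables with means $\sum_{a\in i}\tilde y_{ta}$.

If $\Pr[X<k]\ge\phi_k$ at $\tilde y=y$, keep $\tilde y=y$ and set $\theta=0$. Otherwise, lower the item's marginals continuously, cheapest products first, until $\Pr[X<k]=\phi_k$. Let $\theta$ be the price being lowered at that moment. In both cases $\tilde y_{ta}=0$ for $p_a<\theta$, and $\tilde y_{ta}=y_{ta}$ for $p_a>\theta$.

In every period the item is in stock with probability at least $\Pr[X<k]$. Using (i) when $\theta>0$, its revenue is at least
$$
\begin{aligned}
&\theta\,\mathbb E\min\{X,k\}+\Pr[X<k]\sum_t\sum_{a\in i}y_{ta}(p_a-\theta)^+\\
&\qquad\ge\phi_k\Big(\theta k+\sum_t\sum_{a\in i}y_{ta}(p_a-\theta)\Big)\ \ge\ \phi_kr_i.
\end{aligned}
$$
Summing over items and using (ii) gives $\phi_b\,\mathrm{LP}$.

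### Tightness

Let $g_b$ be the density of $G_b$. The ratio
$$\frac{\Pr[G_b>\lambda]}{g_b(\lambda)}=\int_0^\infty(1+s/\lambda)^{b-1}e^{-s}\,ds$$
is nonincreasing in $\lambda$. Let $V$ be its value at $\lambda_b$, and put
$$F(\lambda)=\mathbb E\min\{G_b,\lambda\}+V\Pr[G_b>\lambda].$$
Then $F'(\lambda)=\Pr[G_b>\lambda]-Vg_b(\lambda)$. So $F$ is maximized at $\lambda_b$, where it equals $\phi_b(b+V)$.

Take one item with $b$ units. In each of the first $N$ periods it sells only at price 1, with probability $b/N$. In one final period it sells only at price $V/\xi$, with probability $\xi$. Then $\mathrm{LP}\ge b+V-\xi$.

A calendar that offers price 1 in $j$ of the first $N$ periods faces demand $\mathrm{Bin}(j,b/N)$ in those periods. By Le Cam's inequality, this law is within total variation distance $b^2/N$ of $\mathrm{Poi}(jb/N)$. By (11), the calendar earns at most $(b+V)(\phi_b+b^2/N)$. Let $N\to\infty$ and $\xi\to0$. ∎

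## 7. What remains open

Under dynamic substitution, the exact ratios for $b\ge2$ are not determined here. The constant 5 in Theorem A is not optimized, and the bounds in Theorem B are far apart. The instances in Theorem B(b) are substitutable but do not come from a random-utility model. I do not know whether random-utility demand admits a non-stationary guarantee that tends to 1 with $b$, uniformly in the number of items and in the prices.
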